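\documentclass{amsart}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\mathbb Q_{\ell}}
\DeclareMathOperator{\Spec}{Spec}

\title[The integral identity by two blow-ups]{\bf A proof of the $\ell$-adic integral identity by two blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The integral identity underlies the construction of motivic Donaldson-Thomas invariants by Kontsevich and Soibelman. We give a short proof of its $\ell$-adic version for polynomials, over any algebraically closed field of characteristic different from $\ell$. The proof consists of two blow-ups with linear centers, combined with the compatibility of nearby cycles with smooth and with proper morphisms. It needs neither hyperbolic localization nor a contraction lemma, and it involves no computation on analytic spaces.
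\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Kontsevich and Soibelman \cite{KS} obtain the Donaldson-Thomas invariants of a three-dimensional Calabi-Yau category by means of a map from its motivic Hall algebra to a quantum torus. This map is built from Milnor fibers of potentials. It must respect products if the factorization formulas of the Hall algebra are to pass to the invariants, and this requirement leads to the statement below.

Let $x$, $y$, $z$ be systems of $d_1$, $d_2$, $d_3$ variables over a field $\kappa$, and put $d=d_1+d_2+d_3$. We consider series $f(x,y,z)$ such that
\begin{equation}\label{inv}
f(0,0,0)=0,\qquad f(\tau x,\tau^{-1}y,z)=f(x,y,z)\quad\text{for all }\tau\in\kappa^{\times}.
\end{equation}
Let $\mathfrak X$ be the completion of $\A^d_\kappa$ along $\A^{d_1}_\kappa=\{y=z=0\}$, and $\mathfrak Z$ the completion of $\A^{d_3}_\kappa$ at the origin. The substitutions $t=f(x,y,z)$ and $t=f(0,0,z)$ make them formal $\kappa[[t]]$-schemes, with structural morphisms $\hat f$ and $\hat f_{\mathfrak Z}$.

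\begin{conjecture}[Integral identity \cite{KS}]
If $\kappa$ has characteristic zero and $f\in\kappa[[x,y,z]]$ satisfies \eqref{inv}, then the motivic Milnor fibers of $\hat f$ and $\hat f_{\mathfrak Z}$ are related by $\int_{\mathbf x\in\A_{\kappa}^{d_1}}\mathcal S_{\hat f,\mathbf x}=[\A^1_\kappa]^{d_1}\mathcal S_{\hat f_{\mathfrak Z},0}$ in the monodromic Grothendieck ring $\mathscr M_\kappa^{\hat\mu}$.
\end{conjecture}

This identity has since been proved by motivic integration, in various degrees of generality, in \cite{Le15, NP, LN, Ng}. Our subject is its $\ell$-adic version, which compares complexes of nearby cycles and not only their classes. It is the main theorem of L\^e's article \cite{Le}.

\begin{theorem}\label{maintheorem}
Let $\kappa$ be an algebraically closed field and $\ell$ a prime invertible in $\kappa$. For every $f\in\kappa[x,y,z]$ satisfying \eqref{inv}, restriction to $\{y=0\}$ induces a canonical quasi-isomorphism
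$$R\Gamma_c(\A_{\kappa}^{d_1},R\psi_{\hat f}\Ql|_{\A_{\kappa}^{d_1}})\longrightarrow R\Gamma_c(\A_{\kappa}^{d_1},\Ql)\otimes(R\psi_{\hat f_{\mathfrak Z}}\Ql)_0,$$
which commutes with monodromy. The same holds with coefficients in $\mathbb Z/\ell^n\mathbb Z$.
\end{theorem}

The argument of \cite{Le} develops an idea from \cite[Prop. 9]{KS}: it exhausts a Berkovich space by compact domains and fibers open parts of these in annuli over a space of orbits. Over $\mathbb C$, Kontsevich and Soibelman \cite[Sec. 7.8]{KS2} prove a Hodge-theoretic version. They work in the Betti realization and write $f$ as the pullback of a function on an auxiliary variety. The shortest earlier route that we know goes through Braden's hyperbolic localization theorem \cite{Br, DG}. Richarz \cite[Thm. 3.3]{Ri} extended that theorem to arbitrary bases and deduced that hyperbolic localization commutes with nearby cycles; Ivorra \cite{Iv} and Pham \cite{Ph, Ph2} obtained the integral identity for motivic sheaves along the same lines. These results are more general than Theorem \ref{maintheorem}, but the work in them is done by Braden's theorem. Its proof uses equivariant complexes, exceptional inverse images and a contraction lemma \cite[Lem. 6]{Br}, which is established by a homotopy on the closure of the graph of the action. One must then check that Braden's isomorphism is compatible with nearby cycles.

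The proof given here needs none of these steps. The group action enters only through the formula $f(x,sy,z)=f(sx,y,z)$. By this formula, blowing up $\{y=0\}$ puts $f$ locally in the form $h(sx,w)$. Now $(s,x)\mapsto(s,sx)$ is a chart of another blow-up, and on the base of that blow-up the function does not involve $s$ at all. The theorem is thereby reduced to the fact that nearby cycles are constant along a variable which does not occur in the function. Apart from the basic formalism of \'etale cohomology, we quote only Berkovich's comparison theorem, whose sole role is to translate the statement from formal schemes to schemes.

Some elements of the argument are borrowed. The reduction to a sheaf that vanishes on $\{y=0\}$ occurs in Braden's proof of \cite[Thm. 1]{Br}. So does the completion of $\A^{d_1}$ to a projective space, with a separate treatment of the hyperplane at infinity. Descending $f$ to another variety is in the spirit of \cite[Sec. 7.8]{KS2}. The blow-up in Proposition \ref{key} is the deformation to the normal cone \cite[Ch. 5]{Fu}, and Lemmas \ref{proper} and \ref{dummy} are standard. What we believe to be new is that, after the two blow-ups, Lemma \ref{dummy} does all the work of the contraction lemma.

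\section{Preliminaries on nearby cycles}\label{sec2}

\subsection{Notation}\label{notation}
From now on $\kappa$ and $\ell$ are as in Theorem \ref{maintheorem}. Put $R=\kappa[[t]]$ and $K=\kappa((t))$, and fix a separable closure $K^s$ of $K$. A \emph{variety} is a separated $\kappa$-scheme of finite type, and a \emph{point} is a closed point. A complex of \'etale sheaves on a variety is zero in the derived category as soon as its stalks at all points are.

Put $\Lambda=\mathbb Z/\ell^n\mathbb Z$. If $U$ is locally closed in a variety $V$, then $\Lambda_U$ denotes the constant sheaf on $U$ \emph{extended by zero to $V$}. We write $R\Gamma_c(Z,N)$ for $R\Gamma_c(Z,N|_Z)$. We use freely the proper base change theorem; in particular, the stalks of $Rq_!N$ are the complexes $R\Gamma_c(q^{-1}(c),N)$. For a bounded constant complex $C$ one has
\begin{equation}\label{affine}
R\Gamma_c(\A^m,C)\cong R\Gamma_c(\A^m,\Lambda)\otimes C\cong C(-m)[-2m].
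\end{equation}
See \cite{SGA} for these facts.

The complexes with $\Ql$-coefficients in Theorem \ref{maintheorem} are obtained from those with $\Lambda$-coefficients by applying $(R\varprojlim_n-)\otimes_{\mathbb Z_\ell}\Ql$. The cohomology groups at each level are finite \cite[Th. finitude]{SGA}, so in cohomology this is the convention $(\varprojlim_nH^*)\otimes_{\mathbb Z_\ell}\Ql$ of \cite{Le}.

\subsection{The nearby cycles functor}
Let $h:V\to\A^1=\Spec\kappa[t]$ be a function on a variety. Put $V_0=h^{-1}(0)$ and $V_R=V\otimes_{\kappa[t]}R$, and consider the natural morphisms $\iota:V_0\to V_R$ and $\bar\jmath:V_R\otimes_RK^s\to V_R$. For a sheaf $F$ of $\Lambda$-modules on $V$, or a complex of such sheaves bounded below, the complex of nearby cycles on $V_0$ is
$$R\psi_hF:=\iota^*R\bar\jmath_*(F|_{V_R\otimes_RK^s}).$$
It carries the monodromy action of $\mathrm{Gal}(K^s/K)$. Its stalk at a point $a$ of $V_0$ is
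\begin{equation}\label{stalk}
(R\psi_hF)_a=R\Gamma(M_a,F),\qquad M_a:=\Spec(\mathscr O^{\mathrm{sh}}_{V_R,a}\otimes_RK^s).
\end{equation}
The proper and smooth base change theorems give the following two properties.

\begin{proposition}[Deligne \cite{De}, 2.1.7]\label{bc}
Let $p:V'\to V$ be a morphism of varieties, and let $p_0:p^{-1}(V_0)\to V_0$ be its restriction.
\begin{itemize}
\item[(i)] If $p$ is proper, the canonical morphism $R\psi_hRp_*F'\to Rp_{0*}R\psi_{h\circ p}F'$ is an isomorphism for every $F'$ on $V'$.
\item[(ii)] If $p$ is smooth, the canonical morphism $p_0^*R\psi_hF\to R\psi_{h\circ p}\,p^*F$ is an isomorphism for every $F$ on $V$. On the stalks at $a'$, this morphism is the pullback along $M_{a'}\to M_{p(a')}$.
\end{itemize}
\end{proposition}

In particular, nearby cycles may be computed in open charts.

\subsection{Comparison with formal schemes}
Berkovich \cite{Ber} defines nearby cycles for a class of formal $R$-schemes that includes $\mathfrak X$ and $\mathfrak Z$. We need only the following fact about them.

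\begin{theorem}[Berkovich \cite{Ber}, Thm. 3.1]\label{comparison}
Let $Y$ be a closed subvariety of $V_0$, and let $\hat h$ be the structural morphism of the formal completion of $V_R$ along $Y$. Then the canonical morphism $(R\psi_h\Lambda)|_Y\to R\psi_{\hat h}\Lambda$ is an isomorphism.
\end{theorem}

\section{The polynomial $f$ and the restriction morphism}\label{sec3}

\subsection{Rewriting the hypothesis}
Let $f$ be as in Theorem \ref{maintheorem}, and put $g(z)=f(0,0,z)$. Replacing $y$ by $\tau y$ in \eqref{inv} gives $f(x,\tau y,z)=f(\tau x,y,z)$ for all $\tau\in\kappa^\times$. Since $\kappa$ is infinite, it follows that
\begin{equation}\label{move}
f(x,sy,z)=f(sx,y,z)\quad\text{in }\kappa[s,x,y,z].
\end{equation}
At $s=0$ the left side is free of $y$ and the right side is free of $x$, whence
\begin{equation}\label{axes}
f(x,0,z)=f(0,y,z)=g(z).
\end{equation}
We shall use the following subvarieties of $\A^d$:
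$$A:=\{y=z=0\}=\A^{d_1},\qquad H:=\{y=0\},\qquad U:=\A^d\setminus H.$$
By \eqref{axes}, $f$ vanishes on $A$.

\subsection{Constructing the morphism}\label{construct}
Apply $R\Gamma_c(A,R\psi_f(-))$ to the exact sequence
$$0\to\Lambda_U\to\Lambda\to\Lambda_H\to0.$$
By \eqref{axes}, $f|_H$ is the pullback of $g$ under the smooth projection $H\to\A^{d_3}$, which sends $A$ to the origin. We use Proposition \ref{bc}(i) for the closed immersion $H\to\A^d$ and Proposition \ref{bc}(ii) for this projection. Together they identify $(R\psi_f\Lambda_H)|_A$ with the constant complex $(R\psi_g\Lambda)_0$. Moreover, Theorem \ref{comparison} identifies $(R\psi_f\Lambda)|_A$ with $R\psi_{\hat f}\Lambda$, and $(R\psi_g\Lambda)_0$ with $(R\psi_{\hat f_{\mathfrak Z}}\Lambda)_0$. In view of \eqref{affine}, we obtain an exact triangle
\begin{equation}\label{triangle}
R\Gamma_c(A,R\psi_f\Lambda_U)\to R\Gamma_c(A,R\psi_{\hat f}\Lambda)\xrightarrow{\rho}R\Gamma_c(A,\Lambda)\otimes(R\psi_{\hat f_{\mathfrak Z}}\Lambda)_0\to.
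\end{equation}
The arrow $\rho$ is the morphism of Theorem \ref{maintheorem}. It is composed of natural transformations and involves no choice. Hence it commutes with monodromy, and it is defined on the whole projective system $(\mathbb Z/\ell^n\mathbb Z)_n$. We shall show that the first term of \eqref{triangle} vanishes.

\section{Proof of Theorem \ref{maintheorem}}\label{sec4}

\subsection{Using base change}
Each half of Proposition \ref{bc} yields one lemma.

\begin{lemma}\label{proper}
Let $h$ be a function on a variety $V$, and let $Z\subset V_0$ be closed. If $b:V'\to V$ is proper and is an isomorphism over an open subset $O\subset V$, then
$$R\Gamma_c(Z,R\psi_h\Lambda_O)\cong R\Gamma_c\big(b^{-1}(Z),R\psi_{h\circ b}\Lambda_{b^{-1}(O)}\big).$$
\end{lemma}

\begin{proof}
Since $Rb_*=Rb_!$, we have $Rb_*\Lambda_{b^{-1}(O)}=\Lambda_O$. Proposition \ref{bc}(i) then gives $R\psi_h\Lambda_O\cong Rb_{0*}R\psi_{h\circ b}\Lambda_{b^{-1}(O)}$. Restrict to $Z$ by proper base change and apply $R\Gamma_c$.
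\end{proof}

\begin{lemma}\label{dummy}
Let $h$ be a function on a variety $T$, let $O\subset T$ be open, and let $p:\A^1\times T\to T$ be the projection. Then $R\psi_{h\circ p}\Lambda_{\Gm\times O}$ vanishes on $\{0\}\times T_0$.
\end{lemma}

\begin{proof}
Let $a$ be a point of $T_0$. The zero section $i:T\to\A^1\times T$ identifies $M_a$ with the closed subscheme of $M_{(0,a)}$ lying over $\{0\}\times T$. By \eqref{stalk}, the exact sequence $0\to\Lambda_{\Gm\times O}\to p^*\Lambda_O\to i_*\Lambda_O\to0$ therefore gives an exact triangle
$$(R\psi_{h\circ p}\Lambda_{\Gm\times O})_{(0,a)}\to R\Gamma(M_{(0,a)},p^*\Lambda_O)\xrightarrow{i^*}R\Gamma(M_a,\Lambda_O)\to.$$
The pullback $p^*$, which goes in the direction opposite to $i^*$, is an isomorphism by Proposition \ref{bc}(ii). As $i^*p^*=\mathrm{id}$, the map $i^*$ is an isomorphism too.
\end{proof}

\subsection{Using the deformation to the normal cone}
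The main point of the proof is the next proposition. The function $h$ in it is not assumed to have any symmetry.

\begin{proposition}\label{key}
Let $W$ be a variety, $h$ a function on $\A^m\times W$, and $a$ a point of $W$ with $h(0,a)=0$. Define a function $\tilde h$ on $\A^1\times\A^m\times W$ by $\tilde h(s,x,w)=h(sx,w)$. Then
$$R\Gamma_c\big(\{0\}\times\A^m\times\{a\},\,R\psi_{\tilde h}\Lambda_{\{s\neq0\}}\big)=0.$$
\end{proposition}

\begin{proof}
Adjoin a variable $u_0$, and regard $h=h(u_1,\dots,u_m,w)$ as a function on $\A^{m+1}\times W$ that does not involve $u_0$. Let
$$B=\{(u,[\xi_0:\dots:\xi_m],w)\in\A^{m+1}\times\PP^m\times W:\ u_i\xi_k=u_k\xi_i\text{ for all }i,k\},$$
so that the projection $b:B\to\A^{m+1}\times W$ is the blow-up of $\{0\}\times W$. It is an isomorphism over $\{u_0\neq0\}$. Put
$$P:=b^{-1}(0,a)=\PP^m,\qquad N:=R\psi_{h\circ b}\Lambda_{b^{-1}\{u_0\neq0\}}.$$
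By Lemma \ref{proper}, followed by Lemma \ref{dummy} with $O=T=\A^m\times W$, we have
\begin{equation}\label{total}
R\Gamma_c(P,N)\cong(R\psi_h\Lambda_{\{u_0\neq0\}})_{(0,a)}=0.
\end{equation}

We claim that $N$ vanishes on the hyperplane $\{\xi_0=0\}$ of $P$. Each point of this hyperplane lies in a chart $\{\xi_i=1\}$ of $B$ with $i\geq1$. The coordinates of this chart are $u_i$, $(\xi_k)_{k\neq i}$ and $w$, and $b$ is given by $u_k=u_i\xi_k$. Thus, in this chart,
$$h\circ b=h(u_i\xi_1,\dots,u_i\xi_m,w),\qquad b^{-1}\{u_0\neq0\}=\{\xi_0\neq0\}\cap\{u_i\neq0\}.$$
The function does not involve $\xi_0$. So the claim follows from Lemma \ref{dummy}, with $\xi_0$ as the coordinate on $\A^1$ and $O=\{u_i\neq0\}$.

By the claim, $N|_P$ is extended by zero from $P\cap\{\xi_0\neq0\}$. Hence \eqref{total} says that
$$R\Gamma_c(P\cap\{\xi_0\neq0\},N)=0.$$
This is the assertion of the proposition. Indeed, the chart $\{\xi_0=1\}$ has coordinates $s=u_0$, $x=(\xi_1,\dots,\xi_m)$ and $w$. In these coordinates $h\circ b$ is $\tilde h$, the set $b^{-1}\{u_0\neq0\}$ is $\{s\neq0\}$, and $P\cap\{\xi_0\neq0\}$ is $\{0\}\times\A^m\times\{a\}$.
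\end{proof}

\subsection{The last step}
We return to the notation of Section \ref{sec3}.

\begin{theorem}\label{vanishing}
One has $R\Gamma_c(A,R\psi_f\Lambda_U)=0$.
\end{theorem}

\begin{proof}
If $d_2=0$ then $U$ is empty, so assume $d_2\geq1$. Let $b$ be the blow-up of $\A^d$ along $H$, and put $N:=R\psi_{f\circ b}\Lambda_{b^{-1}(U)}$. We have $b^{-1}(A)=A\times\PP^{d_2-1}$; let $q$ be its projection to $\PP^{d_2-1}$. By Lemma \ref{proper},
$$R\Gamma_c(A,R\psi_f\Lambda_U)\cong R\Gamma_c(b^{-1}(A),N)\cong R\Gamma_c\big(\PP^{d_2-1},Rq_!(N|_{b^{-1}(A)})\big).$$
It is therefore enough to show that $R\Gamma_c(q^{-1}(c),N)=0$ for each point $c$ of $\PP^{d_2-1}$.

Choose homogeneous coordinates for $c$ with $c_j=1$ for some $j$, and put
$$W:=\{(v,z)\in\A^{d_2}\times\A^{d_3}:v_j=1\},\qquad a:=(c,0)\in W.$$
The $j$-th chart of the blow-up is $\A^1\times\A^{d_1}\times W$, with $b(s,x,v,z)=(x,sv,z)$. It contains the whole fiber $q^{-1}(c)=\{0\}\times\A^{d_1}\times\{a\}$, and it meets $b^{-1}(U)$ in $\{s\neq0\}$. By \eqref{move},
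$$(f\circ b)(s,x,v,z)=f(x,sv,z)=f(sx,v,z).$$
In other words $f\circ b=\tilde h$, where $h$ is the restriction of $f$ to $\A^{d_1}\times W$. By \eqref{axes}, $h(0,a)=g(0)=0$. Proposition \ref{key} now gives $R\Gamma_c(q^{-1}(c),N)=0$.
\end{proof}

By Theorem \ref{vanishing} and the triangle \eqref{triangle}, the morphism $\rho$ is a quasi-isomorphism for $\Lambda=\mathbb Z/\ell^n\mathbb Z$ and every $n\geq1$. By \eqref{affine}, the tensor product in its target is a Tate twist and a shift, so it commutes with $R\varprojlim_n$. Applying $(R\varprojlim_n-)\otimes_{\mathbb Z_\ell}\Ql$ to $\rho$ gives the quasi-isomorphism with $\Ql$-coefficients. This proves Theorem \ref{maintheorem}.\qed

\end{document}
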